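# Optimal Exponents for Integer Programming with Few Constraints or Small Branch-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem (IP) asks whether a system $Ax=b$ with an $m\times n$ matrix $A$ has a non-negative integer solution. Fomin, Panolan, Ramanujan and Saurabh, and later Knop, Pilipczuk and Wrochna, proved lower bounds for (IP) with few constraints under the Exponential Time Hypothesis, which has now been reported false. We prove the tight bound from a weaker premise that remains open. Under the $k\times k$ Clique Hypothesis, (IP) cannot be solved in time $2^{o(m\log m)}n^{O(1)}$, even for $0/1$ matrices. For non-negative instances with polynomially bounded entries, we also identify the constant in the exponent, relative to satisfiability of formulas of slightly superlinear size.

We then consider non-negative matrices whose column matroid has branch-width $w$. Fomin et al. asked to close the gap between the exponents $w$ and $2w$ of $\|b\|_\infty+1$. We give an algorithm with exponent $(\omega/2+\epsilon)(w-1)$, where $\omega$ is the exponent of matrix multiplication. The dependence on $n$ is additive and near-linear. For every odd $w\ge3$, a smaller exponent in a bound of this form would detect triangles faster than matrix multiplication.

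## 1 Introduction

An instance of the feasibility problem for *Integer Programming*, (IP), consists of an integer $m\times n$ matrix $A$ and a vector $b\in\mathbb Z^m$. The question is whether $Ax=b$ for some $x\in\mathbb Z^n_{\ge0}$. We write $\Delta$ for the largest absolute value of an entry of $A$.

Papadimitriou [21] showed that (IP) is solvable in pseudo-polynomial time for every fixed $m$. For non-negative $A$, dynamic programming takes time $(\|b\|_\infty+1)^m(mn)^{O(1)}$. Eisenbrand and Weismantel [8] obtained an exponent linear in $m$ for all matrices, and their bound was then sharpened as follows.

**Proposition 1 (Jansen and Rohwedder [11]).** *(IP) is solvable in time $O(\sqrt m\,\Delta)^{(1+o(1))m}+O(nm)$.*

Fomin, Panolan, Ramanujan and Saurabh [9] studied whether such algorithms are optimal. Under the Exponential Time Hypothesis (ETH), they excluded the running times $n^{o(m/\log m)}\|b\|_\infty^{o(m)}$ and $f(m)(n\|b\|_\infty)^{o(m/\log m)}$. The first bound was later made tight.

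**Proposition 2 (Knop, Pilipczuk and Wrochna [13]).** *Under ETH, (IP) with a $0/1$ matrix and $n,\|b\|_\infty=O(m\log m)$ cannot be solved in time $2^{o(m\log m)}$.*

For fixed $m$, the Strong ETH (SETH) implies that the exponent of $\Delta$ is at least $m$ [1, 5, 11].

In October 2026, two preprints [3, 19] reported subexponential algorithms for 3-SAT. If they are correct, all these lower bounds have a false premise. Molter [18] examined which bounds can be recovered from $\mathrm{FPT}\ne\mathrm W[1]$. For (IP), his survey recovers only an effective $2^{o(m)}$ bound in place of $2^{o(m\log m)}$.

Szeider [23] proposed another premise, the *$k\times k$ Clique Hypothesis* (see Section 2). It follows from ETH, and the new algorithms are not known to refute it [18]. The proof of Proposition 2 does not carry over to it, because that proof starts from formulas in which each variable has boundedly many occurrences. Our first theorem establishes the tight bound under this hypothesis.

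**Theorem 1.** *Unless the $k\times k$ Clique Hypothesis fails, (IP) cannot be solved in time $2^{o(m\log m)}\cdot n^{o(\sqrt m)}$, even when $A$ is a $0/1$ matrix, $\|b\|_\infty\le m$, and every solution is a $0/1$ vector.*

*More generally, let $D(m)\le m$ be an unbounded non-decreasing positive integer function, computable in time $m^{O(1)}$, with $D(m+1)\le2D(m)$. Under the same hypothesis, such instances with $\|b\|_\infty\le D(m)$ cannot be solved in time $D(m)^{o(m)}n^{O(1)}$.*

Thus both Proposition 1 and plain dynamic programming are optimal up to a constant factor in the exponent, already for $0/1$ matrices. Our instances have more columns than those of Proposition 2. With larger entries we can allow a factor $n^{o(m)}$, and weaken the hypothesis further.

**Theorem 2.** *Suppose that $K$-Clique on $N$-vertex graphs cannot be solved in time $g(K)N^{o(K)}$ for any computable $g$. Then (IP) cannot be solved in time $f(m)(n\|b\|_\infty)^{o(m)}$ for any computable $f$, even when $A$ is non-negative and every solution is a $0/1$ vector.*

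Theorem 2 implies both ETH bounds of [9], and removes the factor $\log m$ from each.

Fomin et al. also asked for the precise joint dependence on $m$, $\Delta$ and $\|b\|_\infty$. We address this for polynomially bounded entries. Call a CNF formula with $N$ variables *$\delta$-sparse* if every clause has at most $N^\delta$ literals and every variable has at most $N^\delta$ occurrences.

**Theorem 3.** *Fix rationals $0\le\alpha\le\beta$ with $\beta>0$, and put $\tau=\frac12(\alpha+\min\{\beta,\alpha+1\})$. Consider (IP) with non-negative $A$, $\Delta\le m^\alpha$ and $\|b\|_\infty\le m^\beta$.*

- *(a) These instances are solvable in time $m^{(\tau+o(1))m}n^{O(1)}$.*
- *(b) If they are solvable in time $m^{\gamma m}n^{O(1)}$, then for every $\epsilon>0$ there is $\delta>0$ such that satisfiability of $\delta$-sparse formulas can be decided in time $O(2^{(\gamma/\tau+\epsilon)N})$.*

For $0/1$ matrices and $\beta\ge1$ we have $\tau=1/2$, the constant in Proposition 1. For $\beta<\alpha+1$, part (a) is faster than Proposition 1. By sparsification [10], part (b) shows that $\tau$ is optimal under SETH. It keeps its content if ETH is false, since the new algorithms concern instances of essentially linear size (see [14, Theorem 2.2]). We know no $O((2-\epsilon)^N)$ algorithm for $\delta$-sparse formulas.

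Our remaining results allow many constraints, provided that the column matroid of $A$ has small branch-width.

**Proposition 3 (Cunningham and Geelen [6]).** *Given a branch decomposition of width $w$, (IP) with a non-negative matrix is solvable in time $O((\|b\|_\infty+1)^{2w}mn+m^2n)$.*

Fomin et al. showed that a running time of $(\|b\|_\infty+1)^{(1-\epsilon)w}(mn)^{O(1)}$ would beat exhaustive search for unrestricted CNF-SAT. They posed the gap between $w$ and $2w$ as an open problem. Below, $\tilde O$ hides factors polynomial in $m$, $\log n$ and $\log(\Delta+\|b\|_\infty)$.

**Theorem 4.** *Let $\epsilon>0$. Given a branch decomposition of width $w$, (IP) with a non-negative matrix is solvable in time*
$$\tilde O\big(n+(\|b\|_\infty+1)^{(\omega/2+\epsilon)(w-1)}\big).$$

The coefficient of $w$ drops from $2$ to less than $1.186$ by [2], and to $9/8+\epsilon$ by the recently reported bound $\omega\le9/4$ [20]. If $\omega=2$, it meets the lower bound of [9]. A decomposition can be found in fixed-parameter time [15] if none is supplied. Whatever the value of $\omega$, the exponent is tight in the following sense.

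**Theorem 5.** *Let $w\ge3$ be odd and let $\mu\ge2$. Suppose that (IP) with a non-negative matrix of $3(w-1)/2$ rows, given with a branch decomposition of width at most $w$, is solvable in time $O(n^{\mu/2}+\|b\|_\infty^{\mu(w-1)/2})$. Then a triangle in an $N$-vertex graph can be detected in time $O(N^\mu)$.*

No algorithm for triangle detection with $\mu<\omega$ is known to us. None of our proofs relies on [3, 19, 20].

| Instances | Upper bound | Lower bound |
|---|---|---|
| $0/1$ matrix | $2^{O(m\log m)}n^{O(1)}$ [11] | no $2^{o(m\log m)}n^{O(1)}$, from $k\times k$ Clique (Theorem 1) |
| non-negative | $(d+1)^m(mn)^{O(1)}$ | no $f(m)(nd)^{o(m)}$, from Clique (Theorem 2) |
| non-negative, $\Delta\le m^\alpha$, $d\le m^\beta$ | $m^{(\tau+o(1))m}n^{O(1)}$ (Theorem 3) | constant $\tau$ optimal, from $\delta$-sparse SAT (Theorem 3) |
| non-negative, branch-width $w$ | $\tilde O(n+(d+1)^{(\omega/2+\epsilon)(w-1)})$ (Theorem 4) | exponent optimal for odd $w$, from triangle detection (Theorem 5) |

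*Figure 1. Summary of the results, with $d=\|b\|_\infty$. Each lower bound is conditional on the hardness of the problem named.*

**Organization of the paper.** Section 2 fixes terminology. Section 3 proves Theorems 1 and 2, and Section 4 proves Theorem 3. Section 5 treats branch-width and is independent of Sections 3 and 4. Section 6 lists what remains open.

## 2 Preliminaries

**Notation.** Logarithms are binary, $[n]=\{1,\dots,n\}$, and $d=\|b\|_\infty$. In algorithms for non-negative $A$ we assume $b\ge0$ and $b\neq0$, and we discard zero columns and columns exceeding $b$ in some coordinate. A solution then uses at most $md$ columns, counted with multiplicity.

In our reductions the variables are partitioned into *slots*, and each variable is an *option* of its slot. The *selection constraint* of a slot requires its variables to sum to $1$, so that exactly one option is chosen.

**Branch-width of matroids.** For a set $X$ of columns with complement $\bar X$, put $S(A,X)=\operatorname{span}X\cap\operatorname{span}\bar X$. A *branch decomposition* is a tree whose leaves are the columns and whose inner nodes have degree three. Every edge splits the columns into two sets $X$ and $\bar X$. The *width* is the maximum of $\dim S(A,X)+1$ over all edges.

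**Clique problems.** In *Multicolored Clique*, the vertices of a graph are partitioned into classes $V_1,\dots,V_K$, and we seek a clique with a vertex in every class. The case of $k$ classes of size $k$ is *$k\times k$ Clique*. The *$k\times k$ Clique Hypothesis* states that this case has no deterministic algorithm with running time $2^{o(k\log k)}$. It follows from ETH [17], and it implies the assumption of Theorem 2 [23, Proposition 1].

**Algebraic tools.** We use three standard facts.

1. For every $\epsilon>0$, two $\nu\times\nu$ matrices over a torsion-free commutative ring can be multiplied with $O(\nu^{\omega+\epsilon})$ ring operations. One uses a fixed recursive bilinear algorithm over $\mathbb Q$ and clears denominators, which adds $O(\log\nu)$ bits to the numbers.
2. The Smith normal form is computable in polynomial time [12]. Hence we can solve linear systems modulo $q$, and write a subgroup of $\mathbb Z_q^m$, given by generators, as a product of cyclic groups.
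3. If $Z$ is such a product, then multiplication in the group ring $\mathbb Z[Z]$ is a multidimensional cyclic convolution. The fast Fourier transform computes it in time $|Z|$ times a polynomial in $\log|Z|$ and the bit length of the coefficients.

## 3 Clique lower bounds for (IP) with few constraints

### 3.1 Overview of our reductions

To prove Theorem 1, we must make each row of a $0/1$ matrix verify $\Omega(\log m)$ bits. Like Knop et al. [13], we use Lindström's detecting matrices [16]. They let $O(K)$ rows emulate $K$ equations with coefficients up to about $\sqrt K$.

In a clique, each vertex is copied into about $K$ edges, and all copies must agree. Numbers $a_1,\dots,a_t$ all equal $a_0$ as soon as
$$\sum_{j=1}^t a_j=t\,a_0\qquad\text{and}\qquad\sum_{j=1}^t a_j^2=t\,a_0^2,\tag{1}$$
because (1) gives $\sum_j(a_j-a_0)^2=0$. Consistency tests of this kind, in the form of Behrend's sets [4], were used by Abboud et al. [1]. For $t\approx K$, however, the coefficients in (1) are too large to emulate. Testing the copies one at a time needs too many rows.

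We place the copies at the leaves of a tree in which every inner node has $K^{1/7}$ children. For each depth we test only one pair of equations, summed over all parent–child pairs at that depth. Each column then has small coefficients, and there are only seven depths. The summed equations suffice because the root is a single node, so that (1) applies to one depth after another.

### 3.2 Proof of Theorem 1

We need Lindström's construction in the following form.

**Lemma 1.** *Let $\ell\ge0$. For every $S\subseteq[\ell]$ there are a linear form $\phi_S$ on $\mathbb Z^{2^\ell}$ and a family $\mathcal E_S$ of at least $2^{|S|-1}$ vectors in $\{0,1\}^{2^\ell}$ with pairwise disjoint supports, such that*

- *$\phi_S(e)=1$ for $e\in\mathcal E_S$, and*
- *$\phi_S(e)=0$ for $e\in\mathcal E_{S'}$ whenever $S'\ne S$ and $|S'|\le|S|$.*

*Proof.* Index the coordinates by the sets $R\subseteq[\ell]$, and put $\phi_S(v)=\sum_{R\subseteq S}(-1)^{|S\setminus R|}v[R]$. For each $U\subseteq S$ with $|S\setminus U|$ even, let $\mathcal E_S$ contain the indicator vector of $\{R:R\cap S=U\}$. These vectors have disjoint supports, and $\phi_S$ maps each of them to $1$.

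If $S'\ne S$ and $|S'|\le|S|$, there is some $j\in S\setminus S'$. A vector of $\mathcal E_{S'}$ takes the same value at $R$ and at $R\cup\{j\}$, so the terms of $\phi_S$ cancel in pairs. ∎

The main technical lemma is the following.

**Lemma 2.** *Let $K=\kappa^7$, where $\kappa\ge2$ is a power of two. From an instance of Multicolored Clique with $K$ classes of size at most $N$, where $N\ge2$, one can construct in time $(KN)^{O(1)}$ an instance of (IP) with these properties.*

- *(a) It is feasible if and only if the clique exists, and all its solutions are $0/1$ vectors.*
- *(b) $A$ is a $0/1$ matrix with at most $392K\log N/\log K+4K^2$ rows and at most $3K^2N^2$ columns.*
- *(c) $\|b\|_\infty\le K^2$.*

**Construction.** Apply Lemma 1 with $\ell=1+\log K$, so that $2^\ell=2K$. At least $K$ subsets of $[\ell]$ have size at least $\ell/2$. Fix $K$ of them, $S_1,\dots,S_K$, in order of non-increasing size, and write $\phi_i=\phi_{S_i}$.

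We have $|\mathcal E_{S_i}|\ge2^{\ell/2-1}\ge\kappa^3$. Take $\kappa$ disjoint lists of $\kappa^2$ vectors from $\mathcal E_{S_i}$. For $j\in[\kappa]$ and $0\le a\le\kappa^2$, let $F_{i,j}(a)$ be the sum of the first $a$ vectors of the $j$-th list. Then
$$\phi_i(F_{i,j}(a))=a,\qquad\phi_i(F_{i',j}(a))=0\quad\text{for }i'>i.\tag{2}$$

Number the vertices of each class starting from $0$. Let $v[1],\dots,v[p]$ be the base-$\kappa$ digits of vertex $v$, where $p=\lceil\log N/\log\kappa\rceil$.

*Slots.* For each side $s\in\{1,2\}$ and each $i\in[K]$, let $T_i^s$ be a complete $\kappa$-ary tree of depth $7$, with leaves numbered $1,\dots,K$. Choosing options will label the nodes of $T_i^s$ with vertices of $V_i$. There are two kinds of slots.

- Every non-leaf node of $T^s_i$ is a slot. Its options are the possible labels $v\in V_i$.
- Every pair $(i,j)\in[K]^2$ is a slot. Its options are the pairs $(u,v)\in V_i\times V_j$ that are adjacent if $i\ne j$, and equal if $i=j$. The option $(u,v)$ labels leaf $j$ of $T_i^1$ with $u$ and leaf $i$ of $T_j^2$ with $v$.

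There are at most $3K^2$ slots. The clique exists if and only if the options can be chosen so that every tree carries a single label.

*Constraints.* Every slot has a selection constraint. In addition, for every
$$(s,c,t,\theta)\in\{1,2\}\times[p]\times[7]\times\{1,2\}$$
there is a block of $2K$ rows. An option labels at most one node on side $s$. If it gives label $v$ to a node $y$ of $T_i^s$, then its column in this block is

- $F_{i,j}(v[c]^\theta)$, if $y$ has depth $t$ and is the $j$-th child of its parent;
- $\sum_{j\in[\kappa]}\big(F_{i,j}(\kappa^2)-F_{i,j}(v[c]^\theta)\big)$, if $y$ has depth $t-1$.

In all other cases the column is zero in this block. The right-hand side of the block is $\kappa^{t-1}\sum_{i\in[K]}\sum_{j\in[\kappa]}F_{i,j}(\kappa^2)$.

*Proof of Lemma 2.* Within a block, each column is a sum of distinct vectors from one family $\mathcal E_{S_i}$, so it is a $0/1$ vector. The number of rows is at most $56Kp+3K^2$, where $p\le7\log N/\log K+1$ and $K\ge128$. Every slot has at most $N^2$ options. This gives (b). The entries of $b$ are at most $\kappa^6K$, which gives (c).

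For (a), the selection constraints make every solution a choice of one option per slot. Consider such a choice, and fix $s$ and $c$. For a node $y$, let $a(y)$ be the $c$-th digit of its label and $\pi(y)$ its parent, and let $j(y)$ be its position among the children of $\pi(y)$. The block $(s,c,t,\theta)$ is satisfied exactly when
$$\sum_{i=1}^K\ \sum_{\substack{y\in T_i^s\\ \text{of depth }t}}\Big(F_{i,j(y)}\big(a(y)^\theta\big)-F_{i,j(y)}\big(a(\pi(y))^\theta\big)\Big)=0.\tag{3}$$
If every tree carries a single label, then (3) holds term by term.

Conversely, suppose that (3) holds for all $t$ and $\theta$. We show by induction on $i$ that $a$ is constant on $T_i^s$. The terms of (3) from earlier trees vanish by the induction hypothesis. Applying $\phi_i$ removes the terms from later trees, by (2). What remains is
$$\sum_{\substack{y\in T_i^s\\ \text{of depth }t}}\big(a(y)^\theta-a(\pi(y))^\theta\big)=0\qquad(t\in[7],\ \theta\in\{1,2\}).$$
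Let $a_0$ be the digit at the root. If all nodes of depth $t-1$ have digit $a_0$, then the two equations for depth $t$ have the form (1). Hence all nodes of depth $t$ have digit $a_0$ too, and $a$ is constant on $T_i^s$.

This holds for all $s$ and $c$, so every tree carries a single label. ∎

*Proof of Theorem 1.* We start with the general statement. Given an instance of $k\times k$ Clique with $k$ large, let $m$ be the least integer with $m\log D(m)\ge6400\,k\log k$. By minimality and $D(m)\le2D(m-1)$, we have $m\log D(m)=O(k\log k)$.

Let $K$ be the largest power of $2^7$ with $K^2\le\min\{D(m),k\}$. Then $K$ tends to infinity with $k$, and $\log K\ge\frac14\log\min\{D(m),k\}$ for large $k$.

Split the $k$ classes into $K$ groups of at most $\lceil k/K\rceil$ classes. For each group, form a new class consisting of the cliques with one vertex in every class of the group. Join two new vertices if their union is a clique. This gives an equivalent instance of Multicolored Clique with $N=k^{\lceil k/K\rceil}$, so $K\log N\le2k\log k$.

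Apply Lemma 2. We obtain $\|b\|_\infty\le D(m)$, and the number of rows is at most
$$\frac{784\,k\log k}{\log K}+4k\ \le\ \frac{3200\,k\log k}{\log\min\{D(m),k\}}\ \le\ m.$$
If $D(m)\le k$, the last inequality follows from the choice of $m$. Otherwise it says $m\ge3200k$, which follows from $m\log m\ge6400\,k\log k$ for large $k$. Add zero rows to reach exactly $m$ rows.

Both the construction time and $n$ are $2^{O(k\log k/K)}=2^{o(k\log k)}$. An algorithm running in time $D(m)^{o(m)}n^{O(1)}$ would therefore solve $k\times k$ Clique in time $2^{o(k\log k)}$.

For the first statement take $D(m)=m$. Then $m=\Theta(k)$ and $K=\Theta(\sqrt k)$, so $\log n=O(\sqrt k\log k)$. Hence $2^{o(m\log m)}n^{o(\sqrt m)}=2^{o(k\log k)}$. ∎

### 3.3 Proof of Theorem 2

With large entries we can write (1) directly. We have no room for one selection constraint per pair of classes, so we combine them.

**Lemma 3.** *The only non-negative integer solution of $\sum_{j=1}^K(2^K+2^{j-1})z_j=(K+1)2^K-1$ is $z_1=\dots=z_K=1$.*

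*Proof.* The all-ones vector is a solution. Any solution has $\sum_jz_j\le K$ and $\sum_jz_j2^{j-1}\equiv-1\pmod{2^K}$. View the latter sum as having $z_j$ terms equal to $2^{j-1}$. Repeatedly replace two equal terms by their sum, and drop terms equal to $2^K$. Each step preserves the residue and lowers the number of terms. We end with distinct powers of two, so all of $2^0,\dots,2^{K-1}$ are present. As we began with at most $K$ terms, no step took place. ∎

*Proof of Theorem 2.* Given a graph with vertex set $[N]$, create a slot $\{i\}$ for every $i\in[K]$, whose options are the vertices. For $i<j$, create a slot $\{i,j\}$ whose options are the ordered pairs of adjacent vertices. Such an option assigns its first vertex to $i$ and its second to $j$.

There are three rows for each $i$. The first is the equation of Lemma 3, where $z_j$ is the sum of the variables of the slot $\{i,j\}$, and $\{i,i\}=\{i\}$. These rows force one option to be chosen in every slot.

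The other two rows correspond to $\theta\in\{1,2\}$ and have right-hand side $(K-1)N^2$. An option of $\{i,j\}$, $j\neq i$, that assigns $u$ to $i$ has coefficient $u^\theta$. The option $v$ of $\{i\}$ has coefficient $(K-1)(N^2-v^\theta)$. By (1), these two rows hold exactly when all slots containing $i$ assign it the same vertex.

So the instance is feasible if and only if there is a $K$-clique. It has $m=3K$, $n\le K^2N^2$ and $\|b\|_\infty\le KN^2+(K+1)2^K$. The running time in the theorem would thus be of the form $g(K)N^{o(K)}$. ∎

## 4 The constant in the exponent

### 4.1 Proof of Theorem 3(a)

For $\beta\ge\alpha+1$ the claim is Proposition 1. For smaller $\beta$ it follows from the next lemma. We follow the approach of Eisenbrand and Weismantel [8], but reorder the columns by the classical greedy argument for the Euclidean norm.

**Lemma 4.** *(IP) with a non-negative matrix is solvable in time $O(\sqrt{\Delta d})^m(mnd)^{O(1)}$.*

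*Proof.* Suppose that the columns $a_1,\dots,a_t$, with repetitions, sum to $b$. Then $t\le md$. The vectors $v_i=a_i-b/t$ sum to zero, and
$$\sum_i\|v_i\|_2^2\le\sum_i\|a_i\|_2^2\le\Delta\|b\|_1\le m\Delta d.$$
Order them greedily. If the current partial sum is $u$, the unused vectors sum to $-u$, so one of them, $v$, has $\langle u,v\rangle\le0$. For this vector, $\|u+v\|_2^2\le\|u\|_2^2+\|v\|_2^2$. In the resulting order, every sum $a_1+\dots+a_j$ lies within distance $R=\sqrt{m\Delta d}$ of $jb/t$.

For each $t\le md$, compute for $j=1,\dots,t$ the points that can be reached by adding $j$ columns while staying in these balls. The unit cubes around the integer points of a ball of radius $R$ lie in a ball of radius $2R$. Its volume is $O(R/\sqrt m)^m=O(\sqrt{\Delta d})^m$, which bounds the number of points at each step. ∎

### 4.2 Proof of Theorem 3(b)

We can no longer afford to lose a constant factor in the number of rows. We therefore use almost all sets $S$ in Lemma 1, and we merge the two equations of (1) into one, as in [1, 4].

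Put $\rho=\min\{\beta-\alpha,1\}$, so that $\tau=\alpha+\rho/2>0$. Choose a positive rational $\eta<\min\{1,\tau/10\}$ with
$$\gamma(1+\eta)/(\tau-4\eta)<\gamma/\tau+\epsilon.$$
Put $h=\lceil2\tau/\eta\rceil$ and $\delta=\eta/(2h+2)$, and note that $h\ge20$. Consider a $\delta$-sparse formula with $N$ variables, where $N$ is large.

*Slots.* Split the variables into $V=\lceil N/a\rceil$ *groups* of size $a=h\lfloor(\tau-4\eta)(\log N)/h\rfloor$, padding the last group. Put $m=\lceil(1+\eta)V\rceil=N^{1-o(1)}$ and $\Delta=\lfloor m^\alpha\rfloor$.

Split the clauses into at most $N^{1-\delta}+1$ *bundles* of at most $\lceil N^{2\delta}\rceil$ clauses. A bundle meets at most $2N^{3\delta}$ groups, and a group meets at most $aN^\delta\le\lambda:=\lfloor N^{2\delta}\rfloor$ bundles.

Each bundle is a slot with its own selection constraint. Its options are the assignments to the groups it meets that satisfy all its clauses. There are $n=2^{o(N)}$ options in total. The formula is satisfiable if and only if one can choose options that agree on every group.

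*Encoding.* View an assignment to a group as a vector $u\in\{0,\dots,B-1\}^h$, where $B=2^{a/h}$. Put
$$\psi(u)=\sum_{c=1}^hu[c](\lambda B)^{c-1}+\|u\|_2^2(\lambda B)^h\ \le\ W:=hB^2(\lambda B)^h.$$
In a sum of $t\le\lambda$ such numbers, the lowest $h$ digits in base $\lambda B$ produce no carries. So the equation $\sum_{j=1}^t\psi(u_j)=t\psi(u_0)$ gives $\sum_ju_j=tu_0$ and $\sum_j\|u_j\|_2^2=t\|u_0\|_2^2$. As in (1), it follows that all $u_j$ equal $u_0$. By the choice of $h$ and $\delta$,
$$\lambda W=h\lambda^{h+1}2^{a(1+2/h)}\le hN^{\tau-2\eta}.$$

*Blocks.* Let $\ell\ge0$ be the largest integer with $2^\ell\le m^{\rho(1-\eta)}$. Call $S\subseteq[\ell]$ *good* if $|S|\ge\ell/2-(\eta/2)\log N$. Since $\ell\le\log N$, Chebyshev's inequality shows that a $1-o(1)$ fraction of the sets are good. For a good set,
$$\Delta|\mathcal E_S|\ge N^{\tau-\eta-o(1)}\ge\lambda W.\tag{4}$$

Color the groups greedily with at most $3N^{5\delta}$ colors so that no bundle meets two groups of the same color. Assign each group to a block of $2^\ell$ rows and to a good set $S$. Groups in the same block must have the same color and distinct sets. Filling the blocks one at a time, and counting the selection constraints, we use at most
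$$(1+o(1))V+3N^{5\delta}2^\ell+N^{1-\delta}+1=(1+o(1))V\le m$$
rows. Here we used $2^\ell\le N^{1-\eta}$ and $5\delta<\eta$. Add zero rows to reach $m$.

*Columns.* Let $g$ be a group with set $S$. By (4), we can take $\lambda$ disjoint lists of $W$ vectors from the multiset containing $\Delta$ copies of each vector of $\mathcal E_S$. Let $F_{g,j}(z)$ be the sum of the first $z$ vectors of list $j$.

Let $C_0,\dots,C_t$ be the bundles that meet $g$; groups meeting no bundle are ignored. The group contributes the following to its block.

- For $j\ge1$, an option of $C_j$ with value $u$ on $g$ has the column $F_{g,j}(\psi(u))$.
- An option of $C_0$ with value $u$ on $g$ has the column $\sum_{j=1}^t\big(F_{g,j}(W)-F_{g,j}(\psi(u))\big)$.
- The vector $\sum_{j=1}^tF_{g,j}(W)$ is added to the right-hand side.

A bundle meets at most one group of each block, so the entries of $A$ lie between $0$ and $\Delta$. The entries of $b$ are at most $2^\ell\Delta\le m^\beta$.

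*Correctness.* Choose one option per bundle, and let $u_{g,j}$ be the value that the $j$-th bundle of $g$ gives to $g$. A block is satisfied exactly when
$$\sum_{g\text{ in the block}}\ \sum_{j\ge1}\big(F_{g,j}(\psi(u_{g,j}))-F_{g,j}(\psi(u_{g,0}))\big)=0.$$
This holds if the options agree. Conversely, go through the groups of the block in order of non-increasing $|S|$. Suppose that the options agree on all groups before $g$, so that the terms of those groups vanish. Applying the form $\phi_S$ of $g$ gives $\sum_{j\ge1}(\psi(u_{g,j})-\psi(u_{g,0}))=0$. Hence the options agree on $g$ as well.

The construction takes time $2^{o(N)}$, and $m\log m\le(1+\eta+o(1))N/(\tau-4\eta)$. The assumed algorithm thus decides the formula in time $O(2^{(\gamma/\tau+\epsilon)N})$. ∎

## 5 Branch-width parameterization: matching bounds

### 5.1 Overview of our algorithm

The algorithm of Cunningham and Geelen repeatedly adds two sets of partial solutions and keeps the sums that lie in a third set. Fomin et al. [9] pointed out that for arbitrary sets this step is as hard as 3-SUM. The sets that actually arise, however, lie in a box and in affine subspaces of dimension at most $w-1$. Modulo $d+1$, they lie in cosets of three small groups.

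We show that addition restricted to three groups splits into independent matrix products over a group ring. This combines two known tools for graph decompositions: Dorn's use of matrix multiplication [7], and cyclic convolution with a counter that detects wrap-around, as in van Rooij [22]. In our setting the three subspaces need not be aligned with the coordinates.

### 5.2 Proof of Theorem 4

Put $q=d+1$ and $r=w-1$. If $r=0$, the columns are linearly independent and Gaussian elimination solves the problem. So assume $r\ge1$.

**Lemma 5.** *Let $H_1,H_2,H_3$ be explicitly listed subgroups of $\mathbb Z_q^m$ of order at most $M$, and let $U_i\subseteq H_i$. Then $(U_1+U_2)\cap U_3$ can be computed in time $\tilde O(M^{\omega/2+\epsilon})$.*

*Proof.* Put $P_{ij}=H_i\cap H_j$, $Z=H_1\cap H_2\cap H_3$ and $n_{ij}=|P_{ij}|/|Z|$. Consider the groups
$$\Gamma=\{(h_1,h_2,h_3)\in H_1\times H_2\times H_3:h_1+h_2=h_3\},$$
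$$\Gamma_0=\{(x+y,\ z-x,\ y+z):x\in P_{12},\ y\in P_{13},\ z\in P_{23}\}\subseteq\Gamma.$$
The three projections of $\Gamma_0$ are $L_1=P_{12}+P_{13}$, $L_2=P_{12}+P_{23}$ and $L_3=P_{13}+P_{23}$.

A triple of $\Gamma$ with $h_i\in L_i$ for some $i$ belongs to $\Gamma_0$. Indeed, after subtracting an element of $\Gamma_0$ we may assume $h_i=0$. The triple then has the form $(0,z,z)$, $(y,0,y)$ or $(x,-x,0)$, with $x,y,z$ as above.

Hence $\Gamma/\Gamma_0$ embeds into each $H_i/L_i$. Since $|L_1|=|Z|n_{12}n_{13}$, and similarly for $L_2$ and $L_3$, the index $c=|\Gamma/\Gamma_0|$ satisfies
$$c\,|Z|\,n_{12}n_{13}\le M,\qquad c\,|Z|\,n_{12}n_{23}\le M,\qquad c\,|Z|\,n_{13}n_{23}\le M.\tag{5}$$

By sorting and scanning the lists, we find in time $\tilde O(M)$ the groups $P_{ij}$, $Z$ and $L_1$, coset representatives for $Z$ in each $P_{ij}$, and coset representatives for $L_1$ in $H_1$. The same scans give generating sets of size at most $\log M$. For each representative $g_1$ of $H_1/L_1$, we solve a linear system to extend it to a triple $(g_1,g_2,g_3)\in\Gamma$, if possible. The resulting triples represent the cosets of $\Gamma_0$.

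Fix one such triple. Let $x$, $y$ and $z$ range over the representatives of $P_{12}/Z$, $P_{13}/Z$ and $P_{23}/Z$, respectively. Write $\xi^\zeta$, for $\zeta\in Z$, for the basis elements of $\mathbb Z[Z]$, and $[\,\cdot\,]$ for an indicator. Define two matrices over $\mathbb Z[Z]$ by
$$Q_1[y,x]=\sum_{\zeta\in Z}[\,g_1+x+y+\zeta\in U_1\,]\,\xi^\zeta,\qquad Q_2[x,z]=\sum_{\zeta\in Z}[\,g_2+z-x+\zeta\in U_2\,]\,\xi^\zeta.$$
The coefficient of $\xi^\zeta$ in $(Q_1Q_2)[y,z]$ is
$$\sum_{x'\in P_{12}}[\,g_1+y+x'\in U_1\,]\cdot[\,g_2+z+\zeta-x'\in U_2\,].$$
Two ways of writing an element as $h_1+h_2$, with $h_i\in H_i$, differ by $(x',-x')$ for some $x'\in P_{12}$. So this coefficient counts all representations of $g_3+y+z+\zeta$ in $U_1+U_2$. Every element of $H_3\cap(H_1+H_2)$ has this form for some triple and some $y,z,\zeta$. The $c$ products therefore determine the answer.

Let $\nu_1\le\nu_2\le\nu_3$ be the numbers $n_{ij}$ in sorted order. Cutting the matrices into $\nu_1\times\nu_1$ blocks, we compute one product with $O(\nu_2\nu_3\nu_1^{\omega-2+\epsilon})$ ring operations, each costing $\tilde O(|Z|)$. By (5), $c|Z|\nu_2\nu_3\le M$ and $\nu_1\le\sqrt M$. The total time is $\tilde O(M\nu_1^{\omega-2+\epsilon})\le\tilde O(M^{\omega/2+\epsilon})$. ∎

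**Lemma 6.** *Let each of $U_1,U_2,U_3\subseteq\{0,\dots,d\}^m$ lie in an affine subspace of dimension at most $r$. Then $(U_1+U_2)\cap U_3$, with addition in $\mathbb Z^m$, can be computed in time $\tilde O(q^{(\omega/2+\epsilon)r})$.*

*Proof.* Assume that the sets are non-empty, and pick $a_i\in U_i$. The lattice generated by $U_i-a_i$ has rank at most $r$. So its image $H_i$ in $\mathbb Z_q^m$ has order at most $q^r$. Reduction modulo $q$ is injective on $U_i$, so also $|U_i|\le q^r$. We list $H_i$ by adding generators one at a time.

Solve a linear system to find $a_i'\in a_i+H_i$ with $a_1'+a_2'=a_3'$ in $\mathbb Z_q^m$. If there is no solution, the answer is empty. Otherwise, after shifting by the $a_i'$, Lemma 5 solves the problem modulo $q$ for any subsets of the $U_i$.

It remains to exclude wrap-around. Put $\sigma(u)=\lfloor2\|u\|_1/q\rfloor\in\{0,\dots,2m\}$. If $u_1+u_2\equiv u_3\pmod q$, then $u_1+u_2-u_3\in\{0,q\}^m$. When this vector is zero, $\sigma(u_1)+\sigma(u_2)\le\sigma(u_3)$. Otherwise $\|u_1\|_1+\|u_2\|_1\ge\|u_3\|_1+q$, and so $\sigma(u_1)+\sigma(u_2)\ge\sigma(u_3)+1$.

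For each of the $O(m^2)$ pairs $(\sigma_1,\sigma_2)$, we therefore apply Lemma 5 to the parts of $U_1$, $U_2$ and $U_3$ with $\sigma=\sigma_1$, $\sigma=\sigma_2$ and $\sigma\ge\sigma_1+\sigma_2$, respectively. The union of the results is the answer. ∎

The next lemma makes the dependence on $n$ additive. We identify a node of a rooted tree with the set of columns below it.

**Lemma 7.** *In time $\tilde O(n)$, the decomposition can be turned into a rooted binary tree with $O(m^2)$ nodes such that the leaves partition the columns into sets of rank at most $r$, and $\dim S(A,X)\le r$ for every node $X$.*

*Proof.* Root the decomposition by subdividing an edge. One upward and one downward pass give column bases of $X$ and $\bar X$ for all nodes $X$, handling at most $2m$ columns at a time.

Call $X$ *light* if $\operatorname{span}X\subseteq\operatorname{span}\bar X$, and *heavy* otherwise. A light node has rank $\dim S(A,X)\le r$, and its descendants are light. Contract each maximal light subtree to a leaf.

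The minimal heavy nodes are disjoint, and each contains a column outside the span of its complement. These columns are linearly independent, so there are at most $m$ minimal heavy nodes. The heavy nodes therefore split into at most $2m$ upward paths $X_0\subset X_1\subset\cdots$, in which $X_0$ has zero or two heavy children and each $X_j\setminus X_{j-1}$ is light.

Along a path, the ranks of $X_j$ and $\bar X_j$ are monotone, so they change in at most $2m$ steps. Consider a maximal stretch $X_i\subset\dots\subset X_j$, with $i<j$, on which neither rank changes, and put $Y=X_j\setminus X_i$. Then
$$\operatorname{span}Y\subseteq\operatorname{span}X_j\cap\operatorname{span}\bar X_i=S(A,X_i),$$
so $Y$ has rank at most $r$. Replace the stretch by making $X_i$ and a new leaf $Y$ the children of $X_j$.

Each path now has $O(m)$ nodes. Every leaf is a light node, a set $Y$ as above, or a single column. ∎

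*Proof of Theorem 4.* We run the dynamic program of [6] on the tree of Lemma 7. For a node $X$, put
$$\mathcal C(X)=\{u\in\mathbb Z^m:0\le u\le b,\ u\in\operatorname{span}X,\ b-u\in\operatorname{span}\bar X\}.$$
The two span conditions define the empty set or a translate of $S(A,X)$. A point of this translate is determined by at most $r$ suitable coordinates, so $\mathcal C(X)$ can be listed in time $\tilde O(q^r)$.

Let $\mathcal B(X)$ consist of the vectors of $\mathcal C(X)$ that are non-negative integer combinations of columns of $X$. The instance is feasible if and only if $b\in\mathcal B(X)$ at the root. If $X$ has children $X_1$ and $X_2$, then
$$\mathcal B(X)=\big(\mathcal B(X_1)+\mathcal B(X_2)\big)\cap\mathcal C(X).$$
The inclusion $\supseteq$ is clear. For the other, write $u\in\mathcal B(X)$ as $u_1+u_2$, where $u_i$ is a non-negative integer combination of $X_i$. Then $0\le u_1\le b$ and $b-u_1=(b-u)+u_2\in\operatorname{span}\bar X_1$. So $u_1\in\mathcal B(X_1)$, and symmetrically $u_2\in\mathcal B(X_2)$. Thus each inner node takes one application of Lemma 6.

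At a leaf $Y$ we use repeated doubling, as in [11]. List the set $G$ of integer points $u\in\operatorname{span}Y$ with $0\le u\le b$. Put $R_0=Y\cup\{0\}$ and $R_{i+1}=(R_i+R_i)\cap G$. Then $R_i$ consists of the points of $G$ that are sums of at most $2^i$ columns of $Y$. Hence $\mathcal B(Y)=R_{\lceil\log(md)\rceil}\cap\mathcal C(Y)$. Since $Y$ has rank at most $r$, Lemma 6 applies to each doubling.

In total we apply Lemma 6 at most $O(m^2\log(2md))$ times, which gives the claimed running time. ∎

### 5.3 Proof of Theorem 5

Let $w=2s+1$ and $M=\lceil N^{1/s}\rceil$. Identify the vertices of the graph with distinct vectors in $\{0,\dots,M-1\}^s$. Take three groups of $s$ rows, indexed by $\mathbb Z_3$, and set every entry of $b$ to $8M-1$.

For every $i\in\mathbb Z_3$ and every ordered pair $(u,v)$ of adjacent vertices, create a column of *type* $i$. It equals $3M\cdot\mathbf 1+u$ in group $i$, equals $(5M-1)\cdot\mathbf 1-v$ in group $i+1$, and is zero in the third group.

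In a row of group $i$, columns of type $i$ have entries in $[3M,4M-1]$, and columns of type $i-1$ have entries in $[4M,5M-1]$. One such column cannot reach $8M-1$, and three exceed it. Two of type $i$ give at most $8M-2$, and two of type $i-1$ give at least $8M$.

So a solution uses exactly one column $(u_i,v_i)$ of each type, and group $i$ is satisfied exactly when $u_i=v_{i-1}$. The instance is therefore feasible if and only if the graph has a triangle.

The columns of one type have rank at most $2s$. Take any binary tree on each type, and join the three roots to a common node. Every edge then has one side within a single type, so the width is at most $2s+1$. Finally, $n\le3N^2$ and $\|b\|_\infty^{s}=O(N)$, so the assumed algorithm runs in time $O(N^\mu)$. ∎

## 6 Conclusion

The bound $2^{\Theta(m\log m)}$ for $0/1$ matrices does not need ETH, and the exponent for branch-width is governed by matrix multiplication. Our results leave the following questions open.

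- Does Theorem 1 hold, in effective form, under $\mathrm{FPT}\ne\mathrm W[1]$ alone? A $0/1$ matrix has at most $2^m$ distinct columns, so a reduction would seem to require compressing an instance of Clique into instances of subpolynomial size. Lemma 2 does show that a $2^{O(m)}n^{O(1)}$ algorithm would solve $K$-Clique in time $g(K)N^{O(K/\log K)}$.
- Does Theorem 1 hold with $n=m^{O(1)}$? Our instances have $2^{O(\sqrt m\log m)}$ columns.
- Can the coefficient $\omega/2$ in Theorem 4 be lowered if an arbitrary polynomial in $n$ is allowed? Theorem 5 does not cover such running times. For them, the gap left in [9] shrinks from $[1,2]$ to $[1,\omega/2]$.
- What is the exact exponent for fixed even $w$? If we work modulo a prime $q$ with $d<q\le2d$, all group orders in Lemma 5 are powers of $q$, so $\nu_1\le q^{\lfloor r/2\rfloor}$. This lowers the exponent of $d$ to $1+\omega(w-2)/2+\epsilon$, but we have no matching lower bound.

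## References

[1] A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. *ACM Trans. Algorithms* 18(1), 2022.

[2] J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. More asymmetry yields faster matrix multiplication. *SODA*, 2025.

[3] Anthropic. A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026.

[4] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.

[5] K. Bringmann, A. Dürr, K. Węgrzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling. arXiv:2603.12999, 2026.

[6] W. H. Cunningham, J. Geelen. On integer programming and the branch-width of the constraint matrix. *IPCO*, 2007.

[7] F. Dorn. Dynamic programming and fast matrix multiplication. *ESA*, 2006.

[8] F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Trans. Algorithms* 16(1), 2020.

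[9] F. V. Fomin, F. Panolan, M. S. Ramanujan, S. Saurabh. On the optimality of pseudo-polynomial algorithms for integer programming. arXiv:1607.05342.

[10] R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63(4), 2001.

[11] K. Jansen, L. Rohwedder. On integer programming, discrepancy, and convolution. *Math. Oper. Res.*, 2023. arXiv:1803.04744.

[12] R. Kannan, A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. *SIAM J. Comput.* 8(4), 1979.

[13] D. Knop, M. Pilipczuk, M. Wrochna. Tight complexity lower bounds for integer linear programming with few constraints. *STACS*, 2019. arXiv:1811.01296.

[14] T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

[15] T. Korhonen, S. Oum. Branch-width of connectivity functions is fixed-parameter tractable. arXiv:2601.04756, 2026.

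[16] B. Lindström. On a combinatorial problem in number theory. *Canad. Math. Bull.* 8, 1965.

[17] D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.* 47(3), 2018.

[18] H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080, 2026.

[19] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.

[20] OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, October 2026.

[21] C. H. Papadimitriou. On the complexity of integer programming. *J. ACM* 28(4), 1981.

[22] J. M. M. van Rooij. Fast algorithms for join operations on tree decompositions. arXiv:2006.01588, 2020.

[23] S. Szeider. After ETH: the $k\times k$ Clique Hypothesis. Preprint, 2026. Cited as reported in [18].
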